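\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title[Counting independent sets without expansion]{Approximately counting independent sets in regular bipartite graphs of logarithmic degree via random contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
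\begin{abstract}
We approximate the number of independent sets in a $d$-regular bipartite graph on $2n$ vertices, for every $d\ge C\log n$, in randomized time $2^{O(K)}\poly(n,1/\eps)$. Here $K$ is the number of disjoint large sets that have logarithmically small boundary. No expansion is required. In this range of degrees we obtain an FPRAS for small-set expanders, for graphs of logarithmic threshold rank, and for all vertex-transitive graphs. The same argument shows that a connected vertex-transitive graph of such degree on $N$ vertices has at most $(2+o(1))2^{N/2}$ independent sets. Logarithmic degree is the threshold for small-set expanders: for every $c<2$, those of degree at least $c\log_2 n$ are as hard as general instances of \#BIS. The main tool is a container lemma whose cost depends on the boundary of a set and not on its volume.
\end{abstract}
\maketitle

\section{Introduction}

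The problem \#BIS asks for the number $i(G)$ of independent sets in a bipartite graph $G$. Many counting problems are equivalent to it under approximation-preserving reductions~\cite{DGGJ04}, and it is open whether it has a fully polynomial randomized approximation scheme (FPRAS). For arbitrary inputs, Liu and Yin~\cite{LY26} recently achieved time $\exp(\widetilde O(n^{1/3}))$.

For regular graphs of large degree, most polynomial-time algorithms rely on expansion. Polymer methods apply to expanders~\cite{JKP20}, graph containers reduce the amount of expansion needed~\cite{JPP23}, and random regular graphs and spectral expanders of large degree can now be handled at all fugacities~\cite{KOT26,NP26}. Carlson, Davies, Kolla and Potukuchi~\cite{CDKP} went beyond expanders with an FPRAS for regular bipartite graphs of linear degree. Such graphs have few small Laplacian eigenvalues, and their algorithm searches the corresponding eigenspace for small cuts. They asked which larger classes can be treated, named small-set expanders as the next target, and conjectured that their list of cuts could be made much shorter. Narang~\cite{Nar26} has since treated the hard-core model at large fugacity on bounded-degree graphs, in time exponential in the threshold rank, assuming in addition that the graph is vertex-transitive.

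Expansion enters the container method of Sapozhenko~\cite{Sap87} for a specific reason. Describing a set $A$ approximately costs a number of bits proportional to $|N(A)|$, while the saving available to pay for this is only $|N(A)|-|A|$. We show that at logarithmic degree the cost can be made proportional to $|N(A)|-|A|$ itself. What remains is a connectivity condition, which is much weaker than expansion.

\subsection{Main results}

Throughout, $G=(X\cup Y,E)$ is a $d$-regular bipartite graph with $|X|=|Y|=n\ge2$ and $V=X\cup Y$. Logarithms are to base $2$, and $C=2\cdot10^8$; we make no attempt to optimize constants. We write $\nabla(S)$ for the set of edges with exactly one end in $S$. The \emph{conductance} of $S$ is $|\nabla(S)|/(d|S|)$. A relative $\eps$-approximation of $x$ is a number between $e^{-\eps}x$ and $e^{\eps}x$.

A \emph{fractional perfect matching} is a weighting $q\colon E\to\mathbb R_{\ge0}$ with total weight $1$ at each vertex, such as the uniform weighting $q\equiv1/d$. Let $\nabla_q(S)$ be the total weight of $\nabla(S)$. Call $S\subseteq V$ a \emph{pocket} for $q$ if
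\[ |S|\ge d/4\qquad\text{and}\qquad \nabla_q(S)<C\log n. \]
Let $K(G)$ be the minimum, over all $q$, of the largest number of pairwise disjoint pockets for $q$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a $d$-regular bipartite graph $G$ with $d\ge C\log n$, an integer $k\ge K(G)$ and $\eps\in(0,1]$, and outputs a relative $\eps$-approximation of $i(G)$ with probability at least $3/4$. It runs in time $2^{O(k)}\poly(n,1/\eps)$.
\end{theorem}

The algorithm does not need to know $q$. The uniform weighting already gives the following.

\begin{corollary}\label{cor:classes}
Let $\phi=4C(\log n)/d$ and fix $a>0$. There is an FPRAS for \#BIS on the $d$-regular bipartite graphs with $d\ge C\log n$ that satisfy any one of these conditions:
\begin{enumerate}[(a)]
\item $d\ge n/(a\log n)$;
\item every nonempty set of at most $n/(a\log n)$ vertices has conductance at least $\phi$;
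\item the normalized Laplacian has at most $a\log n$ eigenvalues below $2\phi$.
\end{enumerate}
\end{corollary}

Part (a) contains the theorem of~\cite{CDKP}. Part (b) covers small-set expanders of any fixed conductance once the degree is a large enough multiple of $\log n$. We show that this restriction on the degree cannot be removed unless \#BIS itself has an FPRAS.

\begin{theorem}\label{thm:hard}
There is a constant $\phi_0>0$ with the following property. For every $c<2$, \#BIS reduces, by an approximation-preserving reduction, to \#BIS on $d$-regular bipartite graphs with $d\ge c\log n$ in which every nonempty set of at most $n/10$ vertices has conductance at least $\phi_0$.
\end{theorem}

By the higher-order Cheeger inequality~\cite{LOT14}, these hard graphs have at most $20$ normalized Laplacian eigenvalues below some positive constant. So for small-set expanders, and for graphs of bounded threshold rank, the problem passes from \#BIS-hard to tractable at degree $\Theta(\log n)$.

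The freedom to choose $q$ lets Theorem~\ref{thm:main} reach graphs that are far from any expander.

\begin{theorem}\label{thm:transitive}
Let $G$ be a connected, vertex-transitive, $d$-regular bipartite graph with $d\ge10^4C\log n$. Then $K(G)=1$, and
\[ 2^{n+1}-1\le i(G)\le 2^{n+1}+2^{\,n-d/(2\cdot10^5)}. \]
Consequently, \#BIS has an FPRAS on all vertex-transitive bipartite graphs of degree at least $10^4C\log n$. Moreover, every connected vertex-transitive graph on $N$ vertices of degree at least $10^4C\log N$, bipartite or not, has at most $(2+o(1))2^{N/2}$ independent sets.
\end{theorem}

One example is the Cartesian product of $K_{d-2,d-2}$ with an even cycle, which splits into about $n/d$ sets of conductance $2/d$. Potukuchi and Yepremyan~\cite{PY21} proved the bound $(2+o(1))2^{N/2}$ for Cayley graphs of abelian groups of degree $\widetilde\Omega(\log N)$, using additive combinatorics. Theorem~\ref{thm:transitive} extends it to all vertex-transitive graphs. The order of the degree is optimal, since every $d$-regular bipartite graph satisfies $i(G)=\sum_{A\subseteq X}2^{n-|N(A)|}\ge2^n(1+2^{-d})^n$.

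We do not obtain an FPRAS for all bipartite graphs, and our results say nothing about constant degrees.

Several of our ingredients have earlier sources. The plan of listing the small cuts and then estimating the size of a union is that of Karger's algorithm for network unreliability~\cite{Kar99}. Contractions that preserve nontrivial cuts in graphs of large minimum degree were developed for edge connectivity in~\cite{KT19,GNT20,AEG22}. Our version approximates every cut in Hamming distance, whatever its size. The refinement of an approximate cut to a container follows Sapozhenko~\cite{Sap87}, and Lemma~\ref{lem:inside} adapts an argument of Park~\cite{Par22}; both are also used in~\cite{CDKP}. Section~\ref{sec:transitive} uses an approximate form of the atoms of Mader and Watkins~\cite{Mad71,Wat70}.

\section{Overview}

We sort independent sets by the size of a maximal independent set that contains them. For an independent set $J$, put
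\[ B=Y\setminus N(J\cap X),\qquad A=X\setminus N(B),\qquad \hat J=A\cup B. \]
Then $\hat J$ is independent, $J\subseteq\hat J$, and $N(A)=Y\setminus B$. The \emph{defect} of $J$ is $n-|\hat J|$. Let $i_t(G)$ be the number of independent sets of defect $t$.

The defect is the weight of a cut. If $I$ is independent, the edges leaving $I\sd Y$ are exactly those with no end in $I$. A fractional perfect matching has total weight $n$, of which $|I|$ lies on edges meeting $I$. Hence
\begin{equation}\label{eq:defect}
\nabla_q(I\sd Y)=n-|I|\qquad\text{for every fractional perfect matching }q.
\end{equation}
In particular, defects are nonnegative, and exactly $(n-|I|)d$ edges have no end in $I$. We use~\eqref{eq:defect} with two different weightings. The uniform one lets us approximate the cut, and the optimal one lets us count the approximations.

The analysis rests on two lemmas. Write $K=K(G)$.

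\begin{lemma}\label{lem:containers}
Suppose $d\ge C\log n$. There are a random partition $\cP$ of $V$, samplable in polynomial time, and families $\cC(\cP,t)\subseteq2^V$ for $0\le t\le n$, such that the following hold.
\begin{enumerate}[(i)]
\item For every outcome $\cP$, the family $\cC(\cP,t)$ has at most $n2^{K+t/50}$ members, each of size at most $n+t/100$. It can be constructed in time $2^{K+t/50}\poly(n)$.
\item Each independent set of size $n-t$ is contained in a member of $\cC(\cP,t)$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}

We call the members of $\cC(\cP,t)$ \emph{containers}. Section~\ref{sec:cuts} constructs the partition and counts its small cuts, and Section~\ref{sec:enum} turns these cuts into containers.

\begin{lemma}\label{lem:inside}
If $U\subseteq V$ has size at most $n+t/100$, then at most $(n+1)2^{n-t/10}$ independent sets $J$ of defect $t$ satisfy $\hat J\subseteq U$.
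\end{lemma}

This is also proved in Section~\ref{sec:enum}. Together the two lemmas show that large defects are rare.

\begin{lemma}\label{lem:tail}
If $d\ge C\log n$, then for every integer $T\ge0$,
\[ \sum_{t>T}i_t(G)\le80n^2\,2^{\,n+K-T/13}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:containers}(ii) and averaging, there is an outcome $\cP$ such that, for at least half of the sets $J$ of defect $t$, the set $\hat J$ lies in a member of $\cC(\cP,t)$. Therefore
\[ i_t(G)\le2\cdot n2^{K+t/50}\cdot(n+1)2^{n-t/10}\le4n^2\,2^{\,n+K-t/13}. \]
Sum over $t>T$, using $1/(2^{1/13}-1)<20$.
\end{proof}

\section{The algorithm and proof of Theorem~\ref{thm:main}}

Set $T=\lceil13(k+\log(400n^2/\eps))\rceil$. The algorithm has three steps.
\begin{enumerate}[1.]
\item Sample $n+3$ independent copies of $\cP$. Let $\cU$ be a list of the members of $\cC(\cP,t)$, over all the copies and all $t\le\min\{T,n\}$. Put $W=\sum_{U\in\cU}2^{|U|}$.
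\item Perform $\lceil 300\,|\cU|\,2^{T/100}/\eps^2\rceil$ independent trials. In a trial, choose $U\in\cU$ with probability $2^{|U|}/W$, and then a uniformly random subset $J\subseteq U$. The trial succeeds if $J$ is independent and $U$ is the first entry of $\cU$ that contains $J$.
\item Output $W$ times the fraction of trials that succeed.
\end{enumerate}
Steps 2 and 3 are the estimator of Karp, Luby and Madras~\cite{KLM89}, with an added test for independence. If $\cU$ is empty, the algorithm outputs $0$.

By Lemma~\ref{lem:containers}(i), both $|\cU|$ and the running time are at most $2^{O(T)}\poly(n,1/\eps)$, which is $2^{O(k)}\poly(n,1/\eps)$.

For correctness, let $\Omega$ be the family of independent sets contained in some entry of $\cU$. There are at most $2^n$ sets of the form $\hat J$. By Lemma~\ref{lem:containers}(ii) and a union bound, with probability at least $7/8$ each of them that has size at least $n-T$ lies in an entry of $\cU$. Suppose this happens. Lemma~\ref{lem:tail} and the bound $i(G)\ge2^n$ then give
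\[ (1-\eps/5)\,i(G)\le|\Omega|\le i(G). \]
A trial succeeds with probability $|\Omega|/W$. Since $W\le|\cU|2^{n+T/100}$ and $|\Omega|\ge2^{n-1}$, the expected number of successes is at least $150/\eps^2$. By Chebyshev's inequality, the output lies within a factor $1\pm\eps/4$ of $|\Omega|$, except with probability at most $16/150<1/8$. This proves Theorem~\ref{thm:main}. \qed

\medskip
The set $J$ in a successful trial is uniform on $\Omega$, so the algorithm also samples independent sets almost uniformly.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Take $q\equiv1/d$. Each pocket has at least $d/4$ vertices and conductance less than $\phi$. The size bound gives $K\le8n/d$, which proves (a). Under (b), each pocket has more than $n/(a\log n)$ vertices, so $K\le2a\log n$.

For (c), let $S_1,\dots,S_r$ be disjoint pockets, and let $f=\sum_jc_j\mathbf1_{S_j}$ be nonzero. Then
\[ \sum_{uv\in E}(f(u)-f(v))^2\le2\sum_jc_j^2|\nabla(S_j)|<2\phi d\,\|f\|_2^2. \]
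So at least $r$ eigenvalues lie below $2\phi$, and $K\le a\log n$. In each case Theorem~\ref{thm:main} applies with $k=O(\log n)$.
\end{proof}

\section{Random contraction and small cuts}\label{sec:cuts}

For a partition $\cP$ of $V$ and a set $L\subseteq V$, let $\dist(L,\cP)$ be the minimum of $|L\sd L'|$ over all unions $L'$ of parts. The next lemma holds for every $d\ge1$.

\begin{lemma}\label{lem:partition}
One can sample in polynomial time a partition $\cP$ of $V$ into parts of size at least $d/4$ such that, for every $L\subseteq V$,
\[ \mathbb E\,\dist(L,\cP)\le26\,|\nabla(L)|/d. \]
\end{lemma}

\begin{proof}
We maintain a set $R$ of unassigned vertices, initially $V$. While $R$ is nonempty, perform a round consisting of two steps.
\begin{enumerate}[1.]
\item Choose $v\in R$ uniformly at random. Make $N(v)\cap R$ a new part, and remove it from $R$. Call $v$ the \emph{centre} of this part, and call the removed vertices \emph{leaves}.
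\item While some vertex of $R$ has fewer than $d/4$ neighbours in $R$, let $u$ be the first such vertex in a fixed order. Remove $u$ from $R$, and add it to the part of a uniformly random neighbour outside $R$. Call $u$ \emph{peeled}.
\end{enumerate}
At the start of a round, every vertex of $R$ has at least $d/4$ neighbours in $R$. So all parts have size at least $d/4$. A centre need not belong to its own part.

Fix $L$, and write $e=|\nabla(L)|$. Let $L'$ be the union of the parts whose centres lie in $L$, and call the vertices of $L\sd L'$ \emph{wrong}.

Consider an edge $uv$. In a round that starts with $u\in R$, the vertex $v$ is chosen with probability at most $1/|R|$, while $u$ becomes a leaf with probability at least $d/(4|R|)$. Summing over the rounds, $u$ becomes a leaf with centre $v$ with probability at most $4/d$. Such a leaf is wrong only if $uv\in\nabla(L)$. So the expected number of wrong leaves is at most $8e/d$.

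Now condition on the sequence of centres. This determines the leaves, the peeled vertices and the order of removal. Let $p(u)$ be the conditional probability that $u$ is wrong. A peeled vertex $u$ chooses among more than $3d/4$ neighbours removed before it. It can be wrong only if the chosen neighbour $v$ is wrong or $uv\in\nabla(L)$. Thus
\[ p(u)\le\frac4{3d}\sum_{\substack{v\in N(u)\\ v\text{ removed before }u}}\bigl(p(v)+\mathbf1\{uv\in\nabla(L)\}\bigr). \]
Sum this over the peeled vertices $u$. A peeled vertex $v$ has fewer than $d/4$ neighbours removed after it, a leaf has at most $d$, and each edge occurs at most once. Writing $P_{\rm peel}$ and $P_{\rm leaf}$ for the sums of $p$ over peeled vertices and over leaves, we get
\[ P_{\rm peel}\le\tfrac13P_{\rm peel}+\tfrac43P_{\rm leaf}+\tfrac43\,e/d. \]
Hence $P_{\rm peel}+P_{\rm leaf}\le3P_{\rm leaf}+2e/d$, whose expectation is at most $26e/d$.
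\end{proof}

By Markov's inequality, for every $L\subseteq V$,
\begin{equation}\label{eq:markov}
\Pr\bigl[\dist(L,\cP)\le52|\nabla(L)|/d\bigr]\ge1/2.
\end{equation}

It was conjectured in~\cite{CDKP} that, when $d=\lfloor\delta n\rfloor$, a list of $2^{O(1/\delta)}$ cuts suffices to approximate all cuts. Lemma~\ref{lem:partition} shows that such a list exists, with the constant $104$ in place of their $32$.

\begin{corollary}
There is a family $\mathcal F$ of at most $2^{8n/d+1}$ subsets of $V$ such that every $S\subseteq V$ has some $F\in\mathcal F$ with $|\nabla(F)|\le|\nabla(S)|$ and $|S\sd F|\le104|\nabla(S)|/d$.
\end{corollary}

\begin{proof}
Go through the sets $S$ in nondecreasing order of $|\nabla(S)|$, adding $S$ to $\mathcal F$ whenever no current member has the required property. Some outcome $\cP$ satisfies the event in~\eqref{eq:markov} for at least half of the members of $\mathcal F$. By the triangle inequality, these members have distinct nearest unions of parts. There are at most $2^{8n/d}$ such unions.
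\end{proof}

We next count the small cuts of a partition, using the contraction argument of Karger and Stein~\cite{KS96}. For the rest of this section and in Section~\ref{sec:enum}, assume that $d\ge C\log n$, and fix a weighting $q$ that has at most $K$ disjoint pockets.

\begin{lemma}\label{lem:karger}
Let $\cP$ be a partition into parts of size at least $d/4$. Let $w\ge0$ and $a=\lceil2w/(C\log n)\rceil$. Then at most $2^Kn^a$ unions $L$ of parts satisfy $\nabla_q(L)\le w$.
\end{lemma}

\begin{proof}
The number $r_0$ of parts is at most $8n/d\le n/2$. The claim is immediate if $r_0\le K+a$, so suppose otherwise.

While there are more than $K+a$ parts, choose an edge between different parts with probability proportional to $q$, and merge the two parts. Finally, output a uniformly random union of the remaining parts.

When $r$ parts remain, at most $K$ of them are pockets. So the edges between parts have total weight at least $(r-K)(C\log n)/2$. If $\nabla_q(L)\le w$ and $L$ is still a union of parts, the chosen edge lies in $\nabla(L)$ with probability at most $a/(r-K)$. Hence $L$ is output with probability at least
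\[ 2^{-K-a}\prod_{j=a+1}^{r_0-K}\Bigl(1-\frac aj\Bigr)=2^{-K-a}\binom{r_0-K}{a}^{-1}\ge2^{-K}n^{-a}. \]
These events are disjoint for different sets $L$.
\end{proof}

To list the relevant cuts without knowing $q$, define
\[ \cost(L)=\min\bigl\{\,n-|I|+|I\sd Y\sd L|\ :\ I\text{ independent}\,\bigr\}. \]

\begin{lemma}\label{lem:list}
Let $\cP$ be a partition into parts of size at least $d/4$, and let $t\ge0$ be an integer. At most $n2^{K+t/100}$ unions $L$ of parts have $\cost(L)\le53t$, and they can be listed in polynomial time per set.
\end{lemma}

\begin{proof}
Adding or removing one vertex changes $\nabla_q$ by at most $1$. So~\eqref{eq:defect} gives $\nabla_q(L)\le\cost(L)$. By Lemma~\ref{lem:karger}, the number of sets is at most $2^Kn^{1+106t/(C\log n)}\le n2^{K+t/100}$.

For the listing, substitute $Z=I\sd Y$. Then $\cost(L)$ is the minimum of
\[ |Z\cap Y|-|Z\cap X|+|Z\sd L| \]
over the sets $Z$ with $N(Z\cap X)\subseteq Z$. Introduce one Boolean variable per vertex for $Z$, and one per part for $L$. The objective consists of unary terms and penalties for disagreement, and the constraints are implications. So after fixing any of the part variables, we can minimize over all remaining variables by one minimum $s$--$t$ cut computation. Branch on the parts in order, abandoning a branch when its minimum exceeds $53t$. Every branch that is kept leads to a set on the list.
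\end{proof}

\section{Enumerative lemmas}\label{sec:enum}

We first show that a few vertices suffice to turn an approximation of an independent set into a container. Put $\psi=d/5500$. For $S\subseteq V$, let $\Lambda(S)$ be the set of vertices of $V$ with fewer than $\psi$ neighbours in $S$. Given sets $U_0,F_1,F_2\subseteq V$, define
\[ U_1=U_0\setminus N(F_1),\qquad U_2=\Lambda(U_1),\qquad U_3=U_2\setminus N(F_2),\qquad U(U_0,F_1,F_2)=U_3\cap\Lambda(U_3). \]

\begin{lemma}\label{lem:refine}
Let $I$ be an independent set of size $n-t$, and suppose $|I\sd U_0|\le52t$. There are sets $F_1,F_2$, each of size at most $55t/\psi$, such that $U=U(U_0,F_1,F_2)$ contains $I$ and has size at most $n+t/100$.
\end{lemma}

\begin{proof}
Start with $F_1=\emptyset$. While some $v\in I$ has at least $\psi$ neighbours in $U_0\setminus N(F_1)$, add $v$ to $F_1$. Each addition removes at least $\psi$ vertices of $U_0\setminus I$, so $|F_1|\le52t/\psi$. When the process stops, $I\subseteq U_2$. Also $I\cap U_0\subseteq U_1$, because $I$ is independent.

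Each vertex of $U_2\setminus I$ has more than $d-\psi$ neighbours outside $U_1$, and these lie in $V\setminus I$ or in $I\setminus U_0$. By~\eqref{eq:defect}, exactly $td$ edges have both ends in $V\setminus I$. At most $52td$ edges meet $I\setminus U_0$. Therefore
\[ (d-\psi)\,|U_2\setminus I|\le2td+52td, \]
which gives $|U_2\setminus I|\le55t$.

Construct $F_2\subseteq I$ by the same greedy process, with $U_2$ in place of $U_0$. Then $|F_2|\le55t/\psi$ and $I\subseteq U_3\cap\Lambda(U_3)=U$.

Every edge inside $U$ meets $U\setminus I$, and $G[U]$ has maximum degree less than $\psi$. So $U$ spans at most $55t\psi=td/100$ edges. At least $d|U|-td/100$ edges therefore meet $U$. As $G$ has $dn$ edges, $|U|\le n+t/100$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Take $\cP$ from Lemma~\ref{lem:partition}. Let $\cC(\cP,t)$ consist of the sets $U(L\sd Y,F_1,F_2)$ of size at most $n+t/100$, where $L$ is a union of parts with $\cost(L)\le53t$ and $|F_1|,|F_2|\le55t/\psi$. The number of pairs $(F_1,F_2)$ is at most
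\[ (2n+1)^{110t/\psi}\le2^{\,220\cdot5500\,t(\log n)/d}\le2^{t/100}. \]
With Lemma~\ref{lem:list}, this proves (i).

Let $I$ be independent of size $n-t$. By~\eqref{eq:defect}, $|\nabla(I\sd Y)|=td$. So by~\eqref{eq:markov}, with probability at least $1/2$ some union $L$ of parts satisfies $|I\sd Y\sd L|\le52t$. Such an $L$ has $\cost(L)\le53t$. Lemma~\ref{lem:refine}, applied with $U_0=L\sd Y$, now gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inside}]
Write $S=U\cap X$ and $R=U\cap Y$, and write $\hat J=A\cup B$ as in the definition of the defect. There are at most $n+1$ values of $a=|A|$. Fix one, so that $|B|=b:=n-t-a$. We may assume that some $J$ with these parameters has $\hat J\subseteq U$. Then the quantities $|S|-a$ and $|R|-b$ are nonnegative, and their sum is at most $1.01t$. We show that there are at most $2^{n-t/10}$ such sets $J$.

Suppose first that $|S|-a\le0.9t$. The set $J\cap X\subseteq S$ determines $B$, and $J\cap Y\subseteq B$. So there are at most $2^{|S|+b}\le2^{n-t/10}$ choices for $J$.

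Otherwise $|R|-b<0.11t$. Fix one set $A^*\cup B^*\subseteq U$ of the form $\hat J$ with the given sizes, and let $A\cup B$ be any other. Since $B\setminus B^*\subseteq R\setminus B^*$, there are at most $2^{0.11t}$ choices for $B\setminus B^*$.

Next, $|B^*\setminus B|\le|R\setminus B|<0.11t$. Each $y\in B^*\setminus B$ has a neighbour in $A$, because $N(A)=Y\setminus B$. This neighbour is not in $A^*$, because $y\in B^*$. Choosing one such neighbour for each $y$ gives a set $D\subseteq S\setminus A^*$ with
\[ |D|<0.11t\qquad\text{and}\qquad B^*\setminus B=B^*\cap N(D). \]
Since $|S\setminus A^*|\le1.01t$, the number of choices for $D$ is at most $8^{0.11t}(9/8)^{1.01t}\le2^{0.51t}$.

So there are at most $2^{0.62t}$ choices for $B$. The set $B$ determines $\hat J$, which has $2^{n-t}$ subsets. The total is at most $2^{n-0.38t}$.
\end{proof}

\section{Vertex-transitive graphs}\label{sec:transitive}

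Theorem~\ref{thm:transitive} follows from the existence of a good weighting, which requires no lower bound on the degree.

\begin{lemma}\label{lem:weighting}
Every connected, vertex-transitive, $d$-regular bipartite graph has a fractional perfect matching $q$ such that $\nabla_q(S)>d/10^4$ whenever $S$ and $V\setminus S$ both have at least $d/4$ vertices.
\end{lemma}

\begin{proof}
Call a partition of $V$ \emph{invariant} if every automorphism permutes its parts, which we call \emph{blocks}. All blocks of an invariant partition $\cB$ have the same size $s(\cB)$. Every vertex sends the same fraction $\eta(\cB)$ of its edges out of its block. If one invariant partition strictly refines another, its blocks are at most half as large.

Each orbit $O$ of edges forms a regular spanning subgraph. So a suitable constant weight on $O$ is a fractional perfect matching $q_O$. Either all edges of $O$ lie inside blocks of $\cB$, or none do. In the second case $\nabla_{q_O}(B)=|B|$ for every block $B$.

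We first choose $q$ so that blocks have large boundary. We then show that a set with small boundary would produce a block with small boundary.

Call an invariant partition $\cB$ \emph{light} if $s(\cB)\ge d/4$ and $\eta(\cB)s(\cB)\le d/100$. For example, $\{V\}$ is light.

\begin{claim}
The common refinement $\cC_0$ of all light partitions has $s(\cC_0)\ge d/2$.
\end{claim}

\begin{proof}
Form $\cM_0=\{V\},\cM_1,\dots$, ending at $\cC_0$, where $\cM_i$ is the common refinement of $\cM_{i-1}$ and a light partition $\cB_i$, and $\cM_i\ne\cM_{i-1}$. Put $s_i=s(\cM_i)$. Then $s(\cB_i)\ge s_i$ and $s_{i-1}\ge2s_i$. Assuming inductively that $s_{i-1}\ge d/2$, we have
\[ \eta(\cM_i)\le\sum_{j=1}^i\eta(\cB_j)\le\frac d{100}\Bigl(\sum_{j=1}^{i-1}\frac1{s_j}+\frac4d\Bigr)\le\frac d{100}\Bigl(\frac2{s_{i-1}}+\frac4d\Bigr)\le\frac8{100}. \]
So each vertex has more than $d/2$ neighbours in its block of $\cM_i$, and $s_i\ge d/2$.
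\end{proof}

While $\cC_{i-1}\ne\{V\}$, use connectivity to choose an orbit $O_i$ of edges between its blocks. Let $\cC_i$ be the invariant partition obtained by merging blocks joined by edges of $O_i$. Then $s(\cC_i)\ge2^{i-1}d$, and the process ends with some $\cC_r=\{V\}$. Writing $q_0\equiv1/d$, define the fractional perfect matching
\[ q=\Bigl(\frac12+2^{-r-1}\Bigr)q_0+\sum_{i=1}^r2^{-i-1}q_{O_i}. \]
It is invariant under automorphisms.

\begin{claim}\label{clm:blocks}
If $B\ne V$ is a block of an invariant partition $\cB$ and $|B|\ge d/4$, then $\nabla_q(B)>d/200$.
\end{claim}

\begin{proof}
If $\cB$ is not light, then $\nabla_q(B)\ge\eta(\cB)|B|/2>d/200$. If $\cB$ is light, then $\cC_0$ refines it and $\cC_r$ does not. Let $i$ be the least index such that $\cC_i$ does not refine $\cB$. Then $|B|\ge s(\cC_{i-1})\ge2^{i-2}d$, and the edges of $O_i$ run between blocks of $\cB$. So $\nabla_q(B)\ge2^{-i-1}|B|\ge d/8$.
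\end{proof}

Put $\kappa=d/10^4$, and suppose that this $q$ does not satisfy the lemma. Let $A$ be a smallest set with $|A|\ge d/4$ and $\nabla_q(A)\le\kappa$. By taking complements, $|A|\le n$.

Any set $S$ with $|S|<d/4$ has $\nabla_q(S)\ge3|S|/8$, because $q\ge1/(2d)$ on every edge. So every set that is smaller than $A$ and has $\nabla_q\le\kappa$ has at most $3\kappa$ vertices.

Call the images of $A$ under automorphisms \emph{translates}. If two translates $A',A''$ intersect, then the inequality
\[ \nabla_q(A'\setminus A'')+\nabla_q(A''\setminus A')\le\nabla_q(A')+\nabla_q(A'')\le2\kappa \]
shows that one of the two differences has at most $3\kappa$ vertices. They have equal size, so both do. As $|A|>6\kappa$, intersecting is an equivalence relation on translates. The unions of the equivalence classes form an invariant partition.

Let $B$ be the block containing $A$, and let its class have $m$ members. Every vertex lies in the same number $\rho$ of translates. Double counting gives
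\[ \rho|B|=m|A|\qquad\text{and}\qquad\rho|A|=\sum_{A'}|A\cap A'|\ge m(|A|-3\kappa), \]
where the sum is over the class. Hence $|B|\le|A|^2/(|A|-3\kappa)\le|A|+4\kappa$. Thus $B\ne V$ and $\nabla_q(B)\le5\kappa<d/200$, contradicting Claim~\ref{clm:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Take $q$ from Lemma~\ref{lem:weighting}. Since $d/10^4\ge C\log n$, the complement of any pocket has fewer than $d/4$ vertices. So no two pockets are disjoint, and $K(G)=1$. Theorem~\ref{thm:main} gives the FPRAS. For a disconnected graph, apply it to one component with accuracy $\eps/n$ and take a power.

Exactly $2^{n+1}-1$ independent sets lie within $X$ or within $Y$. For any other independent set $J$, both parts $A$ and $B$ of $\hat J$ are nonempty. The set $\hat J\sd Y$ contains $N(A)$, and its complement contains $N(B)$, so both have at least $d$ vertices. By~\eqref{eq:defect} and Lemma~\ref{lem:weighting}, $J$ has defect greater than $d/10^4$. By Lemma~\ref{lem:tail}, the number of these sets is at most
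\[ 160n^2\,2^{\,n-\lfloor d/10^4\rfloor/13}\le2^{\,n-d/(2\cdot10^5)}. \]

Finally, let $H$ be a connected, non-bipartite, vertex-transitive graph on $N$ vertices. Its bipartite double cover $H\times K_2$ is connected and vertex-transitive, has the same degree, and has $N$ vertices on each side. Zhao~\cite{Zha10} proved that $i(H)^2\le i(H\times K_2)$ for every graph $H$. So $i(H)^2\le(2+o(1))2^N$.
\end{proof}

\section{Hardness below the logarithmic threshold}

In this section we prove Theorem~\ref{thm:hard}. The idea is that, below degree $2\log n$, local fluctuations can make a regular expander strongly prefer one of its sides. An arbitrary instance can then be attached to the nearly empty sides of two such expanders. This makes its small sets expand while hardly changing its independent sets.

We use two known results. First, \#BIS reduces to its restriction to graphs of maximum degree at most $6$~\cite{CGG16}. Second, there is $\beta>0$ such that, for every large even $M$, one can construct in polynomial time a cubic graph on $M$ vertices in which every set $T$ of at most $M/2$ vertices has at least $3\beta|T|$ boundary edges~\cite{Alo21}.

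Let $H$ be a bipartite graph of maximum degree at most $6$, and let $\eps\in(0,1)$ be the required accuracy. By adding isolated vertices, assume that each side has $m$ vertices, where $m$ is a positive multiple of $6$. We may assume $c\ge1$. Fix $c'\in(c,2)$. Let $d$ be the least multiple of $6$ exceeding $A\log(m/\eps)$, where $A=A(c)$ is a large constant. Put
\[ s=d/2,\qquad M=2\lceil2^{d/c'}\rceil,\qquad r=dm-|E(H)|. \]

\subsection*{The gadget}
Replace each edge of the cubic expander on $M$ vertices by $d/3$ parallel edges. This gives a $d$-regular multigraph $\Gamma$. Write $\partial T$ for the number of its edges leaving a set $T$, so that $\partial T\ge\beta d\min\{|T|,M-|T|\}$.

The gadget $P$ has a \emph{class} of $s$ vertices for each vertex of $\Gamma$. It also has an \emph{edge-vertex} for each edge of $\Gamma$, adjacent to all vertices in the classes of its two ends. So $P$ is a simple $d$-regular bipartite graph with $Ms$ vertices on each side.

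For an independent set, let $T_P\subseteq V(\Gamma)$ index the classes that it meets. Exactly $s|T|+\partial T/2$ edges of $\Gamma$ meet a set $T$. So the number of independent sets of $P$ with $T_P=T$ is $2^{Ms}w(T)$, where
\[ w(T)=(1-2^{-s})^{|T|}\,2^{-\partial T/2}. \]
If $|T|\ge0.6M$, then $w(T)\le\exp(-M2^{-s}/5)\,w(V(\Gamma)\setminus T)$. If $M/2<|T|<0.6M$, then $w(T)\le2^{-\beta dM/5}\,w(\emptyset)$. Hence, for large $d$, a uniformly random independent set of $P$ satisfies
\begin{equation}\label{eq:phase}
\Pr\bigl[|T_P|>M/2\bigr]\le\exp(-M2^{-s}/5)+2^{-M}.
\end{equation}

\subsection*{The graph}
For large $A$ we have $r\le M/20$, so $\Gamma$ has a matching of size $r$. Let $z_1,\dots,z_r$ be its edge-vertices. For each $j$, choose a neighbour $u_j$ of $z_j$ in $P$. Take two copies $P$ and $Q$ of the gadget, placing the classes of $P$ in $Y$ and the classes of $Q$ in $X$. Place the two sides of $H$ in $X$ and $Y$. Form $G$ as follows.
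\begin{itemize}
\item Delete the edges $u_jz_j$ from both copies.
\item For each $j$, join the two copies of $z_j$.
\item Join each copy of each $u_j$ to one vertex of $H$ on the opposite side, so that all vertices of $H$ reach degree $d$.
\end{itemize}
The last step is possible because each side of $H$ lacks exactly $r$ edges. The graph $G$ is simple, bipartite and $d$-regular, with $n=Md+m$ vertices on each side. Thus $n=\poly(m/\eps)$, and $d\ge c\log n$ when $A$ is large.

\begin{claim}
There is an absolute constant $\phi_0>0$ such that every nonempty set of at most $n/10$ vertices of $G$ has conductance at least $\phi_0$.
\end{claim}

\begin{proof}
First let $U$ be a set of at most $Ms/4$ vertices of the unmodified gadget, with $e$ boundary edges there. Let $a_v$ be the fraction of class $v$ that lies in $U$, and put $T=\{v:a_v>1/2\}$. Then $|T|\le M/2$.

Between class $v$ and an adjacent edge-vertex $z$ there are $s|a_v-\mathbf1_U(z)|$ boundary edges. This is always at least $s\min\{a_v,1-a_v\}$. So at most $e/d$ vertices of $U$ lie in classes outside $T$.

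Call the pair $(v,z)$ \emph{mismatched} if $\mathbf1_T(v)\ne\mathbf1_U(z)$. A mismatched pair accounts for at least $s/2$ boundary edges, so there are at most $4e/d$ such pairs. Each edge of $\Gamma$ leaving $T$ gives a mismatched pair, so $\beta d|T|\le4e/d$. Each edge-vertex in $U$ is incident with $T$ or belongs to a mismatched pair. Altogether,
\[ |U|\le s|T|+e/d+d|T|+4e/d\le(6/\beta+5)\,e/d. \]
Put $\phi_1=1/(6/\beta+5)$.

Now let $U\subseteq V(G)$ have at most $n/10\le Ms/4$ vertices, of which $g$ lie in the gadgets and $h$ lie in $H$. The deleted edges form a matching, so $|\nabla(U)|\ge(\phi_1d-1)g$. Each gadget vertex has at most one neighbour in $H$, so $|\nabla(U)|\ge(d-6)h-g$. Averaging these bounds proves the claim with $\phi_0=\phi_1/3$ for large $d$.
\end{proof}

\begin{claim}\label{clm:empty}
With probability at least $1-\eps/10$, a uniformly random independent set of $G$ contains no copy of any $u_j$.
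\end{claim}

\begin{proof}
Let $D$ consist of $V(H)$ and all copies of the vertices $u_j$ and $z_j$. Then $|D|\le6dm$, and $G-D$ is an induced subgraph of the disjoint union $G_0$ of two unmodified gadgets. In particular, $i(G)\ge2^{-|D|}i(G_0)$. The map $I\mapsto I\setminus D$ takes independent sets of $G$ to independent sets of $G_0$. It is at most $2^{|D|}$-to-one, and it lowers $|T_P|$ by at most $r\le M/20$. So by~\eqref{eq:phase}, in $G$ we have
\[ \Pr\bigl[|T_P|>0.55M\bigr]\le4^{6dm}\bigl(\exp(-M2^{-s}/5)+2^{-M}\bigr)\le\eps/40. \]
The last step holds for large $A$, because $M2^{-s}\ge2^{d(1/c'-1/2)}$ and $c'<2$.

Next, fix a connected set $T\subseteq V(\Gamma)$ with $|T|\le0.55M$, so that $\partial T\ge0.8\beta d|T|$. Consider an independent set for which $T$ is a component of $\Gamma[T_P]$. It contains none of the edge-vertices that are incident with $T$, except possibly some of the $z_j$. Excluding the $z_j$ leaves at least $s|T|+\partial T/2-|T|$ such edge-vertices. After we empty the classes in $T$, we may add any subset of these and keep the set independent. Each resulting set arises in at most $2^{s|T|}$ ways. Therefore
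\[ \Pr\bigl[T\text{ is a component of }\Gamma[T_P]\bigr]\le2^{|T|-\partial T/2}\le2^{-\beta d|T|/3} \]
for large $d$.

In a cubic graph, a given vertex lies in at most $9^\ell$ connected sets of size $\ell$. So the probability that $|T_P|\le0.55M$ and some $u_j$ in $P$ is occupied is at most
\[ r\sum_{\ell\ge1}\bigl(9\cdot2^{-\beta d/3}\bigr)^\ell\le\eps/40, \]
again for large $A$. The same two bounds hold for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The number of independent sets of $G$ that avoid all copies of the $u_j$ is $i(H)R$, where $R$ depends only on the gadgets and the chosen vertices $u_j,z_j$. By Claim~\ref{clm:empty},
\[ (1-\eps/10)\,i(G)\le i(H)R\le i(G). \]
Let $H'$ be a subgraph of a disjoint union of $m/6$ copies of $K_{6,6}$, on the same $2m$ vertices, with exactly $|E(H)|$ edges. Its components have at most $12$ vertices, so $i(H')$ can be computed exactly. Apply the construction to $H'$, with the same gadgets and chosen vertices, to obtain $G'$. The same inequalities hold for $H'$ and $G'$, with the same $R$. Hence relative $\eps/4$-approximations of $i(G)$ and $i(G')$, substituted into $i(H')\,i(G)/i(G')$, give a relative $\eps$-approximation of $i(H)$.
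\end{proof}

\section{Concluding remarks and future directions}

\begin{enumerate}[1.,wide]
\item The constants in Corollary~\ref{cor:classes} and Theorem~\ref{thm:hard} are far apart. Is there an FPRAS on small-set expanders of fixed conductance whenever $d\ge(2+\delta)\log n$? Any constant below $2$ would give an FPRAS for all of \#BIS.

\item The gadget in Theorem~\ref{thm:hard} works because its two sides look different. Vertex-transitive graphs have no such asymmetry, so they may admit an FPRAS at every sufficiently large constant degree. The defect is then typically linear in $n$, and a local version of Lemma~\ref{lem:containers} would be needed.

\item Our algorithm uses randomness both to choose the partition and to estimate the size of a union. We do not know how to remove it from either step. The question of a deterministic algorithm, raised in~\cite{CDKP} for dense graphs, is not answered here.
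\end{enumerate}

\end{document}
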